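\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\oc}{\overline{\omega}}
\newcommand{\Cc}{\overline{C}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[2]{\lVert #2\rVert_{#1}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem*{rema}{Remark}

\title[Ultra-$\Sp$ functions and coherent states on a circle]{Ultra-$\Sp$
functions, Hermite expansions and coherent states on a circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46A61; Secondary 33C45, 46A13}

\begin{document}

\begin{abstract}
A short proof is given of Aubry's theorem that the Hermite expansion maps
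the spaces $\Sp_{\{\oc\}}$ and $\Sp_{(\oc)}$ onto weighted sequence spaces
by a tame isomorphism. The $n$-th Hermite function is written as an average
of Gaussians centred on the circle $q^2+p^2=2n$ of the phase plane, and both
halves of the theorem follow by taking absolute values in this formula. No
convexity of the weight is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Coherent states}

The quantum states best localized near a point $w=q+ip$ of the phase plane
are the \emph{coherent states}. Up to normalization, their wave functions
are
\[
  g_w(x):=e^{-\frac{(x-q)^2}{2}+ip\left(x-\frac q2\right)}.
\]
These are translated and modulated Gaussians. With the convention
$\widehat f(\xi):=(2\pi)^{-1/2}\int f(x)e^{-i\xi x}\,dx$, they satisfy
\begin{equation}\label{eq:modulus}
  \abs{g_w(x)}=e^{-\frac{(x-q)^2}{2}},\qquad
  \abs{\widehat{g_w}(\xi)}=e^{-\frac{(\xi-p)^2}{2}}.
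\end{equation}
We are concerned with states that are less well localized: $f$ and
$\widehat f$ are only required to decrease like $e^{-\omega(\abs x)}$, for a
weight such as $\omega(t)=t^\beta$, $0<\beta<2$. Aubry~\cite{Aubry} calls
them \emph{ultra-$\Sp$} functions.

\subsection{The Fock basis}

For $n\in\N=\{0,1,\dots\}$, the Hermite polynomials and functions are
\[
  H_n(x):=(-1)^ne^{x^2}\frac{d^n}{dx^n}e^{-x^2},\qquad
  h_n(x):=(2^nn!\sqrt\pi)^{-\frac12}H_n(x)e^{-\frac{x^2}{2}}.
\]
We take two classical facts for granted (see~\cite[Chapter~1]{Thangavelu}):
$(h_n)$ is an orthonormal basis of $L^2(\R)$, and
$\widehat{h_n}=(-i)^nh_n$. In particular the \emph{Hermite expansion}
\[
  H:f\mapsto(\scal f{h_n})_{n\in\N}
\]
is a bijection from $L^2(\R)$ onto $\ell^2(\N)$.

\subsection{Outline of the proof}

The main theorem of~\cite{Aubry}, restated below as
Theorem~\ref{theo:main}, says that ultra-$\Sp$ functions are those whose
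coefficients decrease like $e^{-\omega(\sqrt n)}$, up to a bounded factor in
front of $\omega$. In the original proof, the coefficients are estimated by
bounding the moments of $f$ and $\widehat f$ with a convex conjugate, then
the mixed terms $x^\nu D^\mu f$, then the powers $(x^2-D^2)^Mf$, and by
optimizing in $M$. The converse uses a uniform bound on the $h_n$ and a
comparison lemma for differential equations. Estimates of $x^\nu D^\mu f$
are also the basis of the earlier work of Langenbruch~\cite{Langenbruch},
and of its extension by Boiti, Jornet, Oliaro and Schindl~\cite{BJOS}.

Another approach to such questions goes through the Bargmann
transform~\cite{Bargmann}; see Janssen and van Eijndhoven~\cite{JvE},
Janssen~\cite{Janssen} and Toft~\cite{Toft}. The arguments closest to ours
are those of Vemuri~\cite{Vemuri} and of Neyt, Toft and Vindas~\cite{NTV}.
They treat Gaussian and nearly Gaussian decrease, with a precision that we do
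not seek. These authors bound the coefficients with the
Phragm\'en--Lindel\"of principle and Cauchy's inequality on a circle adapted
to the weight. To go back from the coefficients to the function they use
another tool: Mehler's formula in~\cite{Vemuri}, inversion of the short-time
Fourier transform in~\cite{NTV}.

Here a single formula, independent of the weight, does all the work. Up to a
factor of order $n^{1/4}$, the function $h_n$ is an average of the states
$g_w$, with phases, over the circle $q^2+p^2=2n$. On this circle
\begin{equation}\label{eq:geometry}
  \sqrt n\leq\max(\abs q,\abs p)\leq2\sqrt n.
\end{equation}
By the first inequality, each $g_w$ lies far out in position or in momentum,
so $h_n$ is almost orthogonal to an ultra-$\Sp$ function. By the second, no
$g_w$ lies too far out, so $h_n$ is itself ultra-$\Sp$ with a controlled
norm. These are the two halves of the theorem.

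The formula is not new. It is Cauchy's formula for the generating function
of the $H_n$, and superpositions of coherent states on a circle are familiar
in quantum optics; see Janszky, Domokos and Adam~\cite{JDA}. The idea of
estimating $\scal f{g_w}$ once from $f$ and once from $\widehat f$ is also
known; see Gr\"ochenig and Zimmermann~\cite{GZ}, as well
as~\cite{Vemuri,NTV}. Our contribution is to observe that these suffice for
the whole theorem, including the converse and tameness.

The definitions are collected in \S\,\ref{sec:setting}, and the proof is
in \S\,\ref{sec:Hermite}.

\section{Functional setting}\label{sec:setting}

\subsection{Ultra-$\Sp$ spaces}

\begin{defi}\label{defi:weight}
A \emph{weight function} is a non-decreasing map
$\omega:[0,\infty)\to[0,\infty)$ such that, as $t\to\infty$,
\begin{enumerate}
\item[(i)] $\log t=o(\omega(t))$;
\item[(ii)] $\omega(2t)=O(\omega(t))$.
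\end{enumerate}
\end{defi}

All the weight functions of~\cite{Aubry} are of this kind. We drop the other
requirements made there, notably the convexity of $t\mapsto\omega(e^t)$.

Throughout, $C$ is a finite constant that depends only on the weight and may
change at each occurrence. Condition (i) says that $e^{-\epsilon\omega(t)}$
decreases faster than every power of $t$, for each $\epsilon>0$. Using (ii),
we fix an integer $L\geq1$ such that $\omega(2t)\leq L\omega(t)$ for large
$t$. Then
\begin{equation}\label{eq:doubling}
  \omega(2t)\leq L\omega(t)+C\qquad(t\geq0).
\end{equation}
The same $L$ serves for every weight in the class
$\oc:=\{\lambda\omega:\lambda>0\}$. This is where tameness will come from.

Let $\Sp_\omega$ be the space of those $f\in L^2(\R)$ for which
\[
  \norm\omega f:=\norm\infty{f(x)e^{\omega(\abs x)}}
  +\norm\infty{\widehat f(\xi)e^{\omega(\abs\xi)}}
\]
is finite. The ultra-$\Sp$ spaces are
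\[
  \Sp_{\{\oc\}}:=\bigcup_{j\geq1}\Sp_{\omega/j},\qquad
  \Sp_{(\oc)}:=\bigcap_{j\geq1}\Sp_{j\omega},
\]
with the inductive and the projective topology respectively.

\subsection{Sequence spaces}

Let $\Lambda_\omega$ be the space of those $\alpha\in\C^\N$ for which
$\norm\omega\alpha:=\sup_n\abs{\alpha_n}e^{\omega(\sqrt n)}$ is finite. By
(i), it is contained in $\ell^2(\N)$. In the same way as above, we put
\[
  \Lambda_{\{\oc\}}:=\bigcup_{j\geq1}\Lambda_{\omega/j},\qquad
  \Lambda_{(\oc)}:=\bigcap_{j\geq1}\Lambda_{j\omega}.
\]

\subsection{Tame isomorphisms}

For these graded spaces, the notion of tameness used in~\cite{Aubry} reads
as follows.

\begin{defi}\label{defi:tame}
A linear map $T$ between two spaces of the same type is \emph{tame} if there
is an integer $\Cc\geq1$ such that, for every large enough $j$, some
$C_j<\infty$ and all $u$,
\begin{align}
  \norm{\omega/(\Cc j)}{Tu}&\leq C_j\norm{\omega/j}{u}
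    &&\text{for the type }\{\oc\},\label{eq:inductive}\\
  \norm{j\omega}{Tu}&\leq C_j\norm{\Cc j\omega}{u}
    &&\text{for the type }(\oc).\label{eq:projective}
\end{align}
A \emph{tame isomorphism} is a tame bijection whose inverse is tame.
\end{defi}

\section{Hermite expansion}\label{sec:Hermite}

\subsection{Main result}

\begin{theo}[Aubry]\label{theo:main}
Let $\omega$ be a weight function.

If $\omega(t)=O(t^2)$, then $H:\Sp_{\{\oc\}}\to\Lambda_{\{\oc\}}$ is a tame
isomorphism.

If $\omega(t)=o(t^2)$, then $H:\Sp_{(\oc)}\to\Lambda_{(\oc)}$ is a tame
isomorphism.
\end{theo}

We shall obtain the constant $\Cc=(L+1)^2$ in both cases, for $H$ and for
$H^{-1}$. It is enough to prove two estimates for weight functions that
satisfy
\begin{enumerate}
\item[(iii)] $\limsup_{t\to\infty}\omega(t)/t^2<\frac18$.
\end{enumerate}

\begin{prop}[upper bound]\label{prop:ub}
Assume \textup{(iii)}. For all $f\in\Sp_{(L+1)\omega}$,
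\[
  \norm{\omega/2}{Hf}\leq C\norm{(L+1)\omega}{f}.
\]
\end{prop}

\begin{prop}[lower bound]\label{prop:lb}
Assume \textup{(iii)}. For all $\alpha\in\Lambda_{(L^2+1)\omega}$,
\[
  \norm{\omega}{H^{-1}\alpha}\leq C\norm{(L^2+1)\omega}{\alpha}.
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $\lambda>0$ be such that $2\lambda\omega$ satisfies (iii). Apply
Proposition~\ref{prop:ub} to $2\lambda\omega$ and Proposition~\ref{prop:lb}
to $\lambda\omega$. The norms increase with the weight, and $\Cc:=(L+1)^2$
is at least $2(L+1)$ and at least $L^2+1$, so
\[
  \norm{\lambda\omega}{Hf}\leq C_\lambda\norm{\Cc\lambda\omega}{f},\qquad
  \norm{\lambda\omega}{H^{-1}\alpha}\leq
  C_\lambda\norm{\Cc\lambda\omega}{\alpha}.
\]
If $\omega(t)=O(t^2)$, we may take $\lambda=1/(\Cc j)$ for all large $j$,
which gives~\eqref{eq:inductive}. If $\omega(t)=o(t^2)$, we may take
$\lambda=j$ for all $j$, which gives~\eqref{eq:projective}. In each case the
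mutually inverse maps $H$ and $H^{-1}$ send the two spaces into each other
and are tame.
\end{proof}

\subsection{Two lemmas}

The first lemma is the formula announced in the introduction.

\begin{lemm}\label{lemm:circle}
There are numbers $\kappa_n>0$, with $\kappa_n=O(n^{1/4})$ as $n\to\infty$,
such that for all $n\in\N$ and $x\in\R$,
\[
  h_n(x)=\frac{\kappa_n}{2\pi}\int_0^{2\pi}
  g_{\sqrt{2n}\,e^{i\theta}}(x)\,e^{-in\theta}\,d\theta.
\]
\end{lemm}

\begin{proof}
By the definition of $H_m$, the entire function $z\mapsto e^{-(x-z)^2}$ has
the Taylor series $e^{-x^2}\sum_mH_m(x)z^m/m!$. Since
$\abs w^2+w^2=2q^2+2ipq$, it follows that
\begin{equation}\label{eq:generating}
  g_w(x)=e^{-\frac{\abs w^2}{4}+\frac{x^2}{2}-\left(x-\frac w2\right)^2}
  =\pi^{\frac14}e^{-\frac{\abs w^2}{4}}
  \sum_{m\geq0}\frac{w^m}{\sqrt{2^mm!}}\,h_m(x).
\end{equation}
For fixed $x$ and $w=\sqrt{2n}\,e^{i\theta}$, this is a uniformly convergent
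Fourier series in $\theta$. Its $n$-th coefficient is $h_n(x)/\kappa_n$,
where $\kappa_n:=\pi^{-1/4}(n!\,e^n/n^n)^{1/2}$ and $0^0=1$. By Stirling's
formula, $\kappa_n\sim(2n)^{1/4}$.
\end{proof}

The second lemma compares the Gaussians in~\eqref{eq:modulus} with the
weight.

\begin{lemm}\label{lemm:gauss}
Assume \textup{(iii)}. For all $a,b\in\R$,
\[
  e^{-\frac{(a-b)^2}{2}}\leq Ce^{L\omega(\abs b)-\omega(\abs a)}.
\]
\end{lemm}

\begin{proof}
If $\abs a\leq2\abs b$, then $\omega(\abs a)\leq L\omega(\abs b)+C$
by~\eqref{eq:doubling}. Otherwise $\abs a\leq2\abs{a-b}$, and (iii) gives
$\omega(\abs a)\leq\frac{a^2}{8}+C\leq\frac{(a-b)^2}{2}+C$. In both cases
$\omega(\abs a)\leq L\omega(\abs b)+\frac{(a-b)^2}{2}+C$.
\end{proof}

\subsection{Upper bound}

\begin{proof}[Proof of Proposition~\ref{prop:ub}]
Let $\norm{(L+1)\omega}{f}\leq1$ and $w=q+ip$. By~\eqref{eq:modulus} and
Lemma~\ref{lemm:gauss} with $(a,b)=(q,x)$,
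\[
  \abs{\scal f{g_w}}
  \leq\int e^{-(L+1)\omega(\abs x)}e^{-\frac{(x-q)^2}{2}}\,dx
  \leq Ce^{-\omega(\abs q)}\int e^{-\omega(\abs x)}\,dx,
\]
and the last integral is finite by (i). Since
$\scal f{g_w}=\scal{\widehat f}{\widehat{g_w}}$, the same bound holds with
$p$ in place of $q$. When $\abs w=\sqrt{2n}$, the first inequality
in~\eqref{eq:geometry} therefore gives
$\abs{\scal f{g_w}}\leq Ce^{-\omega(\sqrt n)}$. We average over this circle,
using Lemma~\ref{lemm:circle} and Fubini's theorem ($f$ is integrable and
$\abs{g_w}\leq1$), and then use (i):
\[
  \abs{\scal f{h_n}}\leq C\kappa_ne^{-\omega(\sqrt n)}
  \leq Ce^{-\frac12\omega(\sqrt n)}.\qedhere
\]
\end{proof}

\subsection{Lower bound}

\begin{proof}[Proof of Proposition~\ref{prop:lb}]
When $\abs w=\sqrt{2n}$, the second inequality in~\eqref{eq:geometry}
and~\eqref{eq:doubling} give $\omega(\abs q)\leq L\omega(\sqrt n)+C$. By
Lemma~\ref{lemm:circle}, \eqref{eq:modulus} and Lemma~\ref{lemm:gauss}, this
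time with $(a,b)=(x,q)$,
\[
  \abs{h_n(x)}\leq\kappa_n\max_{\abs w=\sqrt{2n}}\abs{g_w(x)}
  \leq C\kappa_ne^{L^2\omega(\sqrt n)-\omega(\abs x)}.
\]
Hence, if $\norm{(L^2+1)\omega}{\alpha}\leq1$,
\[
  \sum_n\abs{\alpha_n}\abs{h_n(x)}
  \leq Ce^{-\omega(\abs x)}\sum_n\kappa_ne^{-\omega(\sqrt n)},
\]
and the last series converges by (i). The left-hand side dominates, almost
everywhere, both $H^{-1}\alpha=\sum_n\alpha_nh_n$ and its Fourier transform
$\sum_n(-i)^n\alpha_nh_n$. So $\norm\omega{H^{-1}\alpha}\leq C$.
\end{proof}

The proof of Theorem~\ref{theo:main} is now complete.

\begin{rema}
The number $\frac18$ in (iii) was chosen for convenience. If only
$\limsup\omega(t)/t^2<\frac12$, take $k\geq1$ such that this limit superior
is less than $\frac12(1-2^{-k})^2$. Distinguishing the cases
$\abs a\leq2^k\abs b$ and $\abs a>2^k\abs b$ proves Lemma~\ref{lemm:gauss},
hence both propositions, with $L^k$ in place of $L$.

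Some loss as one approaches $\frac12$ is unavoidable in the lower bound. Let
$f(x)=e^{-sx^2/2}$ with $0<s<1$, and let $\mu=\frac{1-s}{1+s}$. The series
in~\eqref{eq:generating} converges in $L^2(\R)$, and integrating it against
$f$ gives $\sum_m\scal f{h_m}w^m/\sqrt{2^mm!}=c_se^{\mu w^2/4}$ with
$c_s>0$. As $\binom{2m}{m}\leq4^m$, we get
$\abs{\scal f{h_n}}\leq c_s\mu^{n/2}$. Given $\Cc$, choose $s$ so that
$\mu\leq e^{-\Cc}$, and let $\omega(t)=\lambda t^2$ with
$\frac s2<\lambda<\frac12$. Then $Hf\in\Lambda_{\Cc\omega}$ but
$f\notin\Sp_\omega$. Thus the factor $\Cc$ in the lower bound
of~\cite{Aubry} must also be allowed to depend on the distance from the
limit superior to $\frac12$. This has no effect on Theorem~\ref{theo:main}.
\end{rema}

\begin{thebibliography}{99}

\bibitem{Aubry} J.-M. Aubry, Ultrarapidly decreasing ultradifferentiable
functions, Wigner distributions and density matrices, \emph{J. London Math.
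Soc.} (2) 78 (2008), 392--406.

\bibitem{Bargmann} V. Bargmann, On a Hilbert space of analytic functions and
an associated integral transform, Part I, \emph{Comm. Pure Appl. Math.} 14
(1961), 187--214.

\bibitem{BJOS} C. Boiti, D. Jornet, A. Oliaro and G. Schindl, Nuclear global
spaces of ultradifferentiable functions in the matrix weighted setting,
arXiv:2004.08422.

\bibitem{GZ} K. Gr\"ochenig and G. Zimmermann, Spaces of test functions via
the STFT, \emph{J. Funct. Spaces Appl.} 2 (2004), 25--53.

\bibitem{Janssen} A. J. E. M. Janssen, Hermite function description of
Feichtinger's space $S_0$, \emph{J. Fourier Anal. Appl.} 11 (2005),
577--588.

\bibitem{JvE} A. J. E. M. Janssen and S. J. L. van Eijndhoven, Spaces of
type $W$, growth of Hermite coefficients, Wigner distribution, and Bargmann
transform, \emph{J. Math. Anal. Appl.} 152 (1990), 368--390.

\bibitem{JDA} J. Janszky, P. Domokos and P. Adam, Coherent states on a
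circle and quantum interference, \emph{Phys. Rev. A} 48 (1993), 2213--2219.

\bibitem{Langenbruch} M. Langenbruch, Hermite functions and weighted spaces
of generalized functions, \emph{Manuscripta Math.} 119 (2006), 269--285.

\bibitem{NTV} L. Neyt, J. Toft and J. Vindas, Hermite expansions for spaces
of functions with nearly optimal time-frequency decay, arXiv:2405.03282.

\bibitem{Thangavelu} S. Thangavelu, \emph{Lectures on Hermite and Laguerre
expansions}, Mathematical Notes 42, Princeton University Press, 1993.

\bibitem{Toft} J. Toft, Images of function and distribution spaces under the
Bargmann transform, arXiv:1409.5238.

\bibitem{Vemuri} M. K. Vemuri, Hermite expansions and Hardy's theorem,
arXiv:0801.2234.

\end{thebibliography}

\end{document}
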